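\documentclass{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\A}{\mathcal{A}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\pd}{\operatorname{pd}}
\newcommand{\proof}{\noindent{\bf Proof.~}}
\newcommand{\qed}{~~\mbox{$\Box$}}

\begin{document}

\title{Degrees and lengths of resolutions of sparse polynomial ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Let $S=k[x_1,\ldots,x_n]$, where $k$ is a field, and let $I$ be generated by $N$
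monomials of degree at most $D$. The Taylor resolution (see \cite{Es}) gives two
estimates for the minimal resolution of $S/I$: all syzygies have degree at most
$nD$, and the length is at most $N$. Yuzvinsky \cite{Yu} determined exactly when
the Taylor complex of a set of homogeneous polynomials is acyclic. His condition
is restrictive, and it is natural to ask what remains of the two estimates when
it fails.

For general ideals the degrees of syzygies and of Gr\"obner bases have upper
bounds that are doubly exponential in $n$ \cite{BM,CS,Du}, and this growth is
attained \cite{MM,BS}. The second exponent can be replaced by the Krull dimension
\cite{MR}, but the bound stays exponential in the codimension. For toric ideals
much better estimates come from the circuits of the lattice (\cite{St},
Chapter 4). As for the length, it is bounded in terms of the number and the
degrees of the generators \cite{AH}, and it is less than $2^r$ for the ideal of a
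lattice of rank $r$ \cite{PS}. Huneke asked whether it is at most $N$ whenever
the generators involve $N$ monomials altogether. Caviglia and Kummini \cite{CK}
showed that it can be exponential in $N$. To our knowledge it has remained open
whether there is any bound in terms of $N$.

This paper shows that the first estimate survives, up to a polynomial, for all
ideals that are close to monomial ones, and that the second does not survive at
all. We say that a set $\A$ of polynomials has {\it corank} $r$ if the
differences $\alpha-\beta$, where $x^\alpha$ and $x^\beta$ occur in the same
element of $\A$, generate a lattice of rank $r$. Sets of monomials have corank 0,
every set has corank at most $n$, and a set involving $N$ monomials has corank
less than $N$. Our main result (Theorem \ref{degrees}) says that if $\A$ has
corank $r$ and degree at most $D$, where $D\geq2$, then its ideal has a Gr\"obner
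basis in degrees at most
$$(nD)^{c(r)}$$
for every monomial order. In the homogeneous case the same bound holds for all
syzygies, hence for the Castelnuovo--Mumford regularity. Here $c(r)$ depends only
on $r$. There is no condition on the field, the number of generators or their
coefficients. In particular, for ideals whose generators involve $N$ monomials
the regularity is bounded by a polynomial in $D$ that depends only on $N$
(Corollary \ref{sparse}).

The proof regards a graded component of an ideal as the image of a difference
operator on the lattice points of a polyhedron. In section 2 we set up such
operators and prove a gluing lemma. In section 3 we show that their solutions are
sums of solutions with small support (Theorem \ref{local}), and in section 4 we
deduce the degree bounds. In section 5 we turn to the length. We construct ideals
whose generators involve {\it five} monomials and whose projective dimension is
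arbitrarily large (Theorem \ref{five}). With eight monomials the homology of any
simplicial complex occurs in the minimal resolution (Theorem \ref{eight}). In
particular Corollary \ref{sparse} cannot be obtained by cutting down to a bounded
number of variables with a regular sequence of linear forms.

\bigskip
\section{Lattice systems}

In this section and the next $K$ is a field and $K[\Z^r]$ is the Laurent
polynomial ring with monomials $z^u$, $u\in\Z^r$. We write $|u|$ for the maximum
norm. The {\it support} of $a=\sum a_uz^u\in K[\Z^r]^p$ is the set of $u$ with
$a_u\neq0$, and the {\it diameter} of $a$ is that of its support. Inequalities and
minima of vectors are taken coordinatewise, and $\one_G$ is the characteristic
vector of a set $G$.

\begin{definition}
Let $r\geq0$ and $H\geq2$ be integers. A system of rank $r$ and size $H$ over $K$
consists of the following data, where $n,p,q\leq H$.

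(a) A linear map $\ell=(\ell_1,\ldots,\ell_n):\Z^r\to\Z^n$ whose matrix entries
are at most $H$ in absolute value.

(b) Subspaces $V(d)\subset K^p$, $d\in\Z^n$, such that $V(d)\subset V(d')$ for
$d\leq d'$, $V(d)=0$ if some $d_j<-H$, and $V(d)=V(\min(d,H))$.

(c) A $q\times p$ matrix $T$ over $K[\Z^r]$ whose entries are supported in
$\{|u|\leq H\}$.
\end{definition}

A system of size $H$ also has every larger size. The size does not take the
coefficients of $T$ into account, and this will be essential. We call a number
{\it bounded} if it is at most $H^c$ with $c$ depending only on $r$.

The last condition in (b) defines $V(d)$ for $d\in(\Z\cup\{\infty\})^n$. For
$b\in(\Z\cup\{\infty\})^n$ put
$$C(b)=\{a\in K[\Z^r]^p\ |\ a_u\in V(b+\ell(u))\ \text{for all}\ u\}.$$
This space increases with $b$ and is closed under deleting terms. We have
$z^ua\in C(b)$ if and only if $a\in C(b+\ell(u))$. Since
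$|\ell_j(u)|\leq rH|u|$, all elements of $TC(b)$ are supported in
$$P(b)=\{u\ |\ b_j+\ell_j(u)\geq -H_1\ \text{for all}\ j\},\qquad H_1=H+rH^2.$$
We will often use the following consequence of (b).

\medskip
$(*)$ {\it The condition $a\in C(b)$ is not affected by a change of $b_j$ if
$b_j+\ell_j\geq H$ on $\supp a$ both before and after the change.}

\medskip
Now suppose that $K$ has a discrete valuation with valuation ring $O$ and
uniformizer $\pi$. A vector over $K[\Z^r]$ is {\it integral} if its coefficients
lie in $O$. We call $a\in K[\Z^r]^p$ {\it admissible} if $Ta$ is integral.
Consider the following statement.

\medskip
$L(r)$: {\it For every system of rank $r$ over a discretely valued field and every
$b$, each admissible element of $C(b)$ is a sum of admissible elements of $C(b)$
of bounded diameter.}

\medskip
It will be proved in section 3 by induction on $r$ and on the number
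$$\rk b=\dim_{\mathbb{Q}}\operatorname{span}\{\ell_j\ |\ b_j<\infty\}.$$
The induction starts from Aschenbrenner's extension of the bound of Hermann
(\cite{As}, Theorem 4.1). We need the following case of it. {\it For every $r$
there is a number $e(r)$ such that, for every discrete valuation ring $O$, the
solutions of $q$ homogeneous linear equations over $O[z_1,\ldots,z_r]$ with
coefficients of degree at most $d$, $d\geq1$, are generated by solutions of degree
at most $(2qd)^{e(r)}$.}

\begin{lemma}
\label{base}
The assertion of $L(r)$ holds when $\rk b=0$.
\end{lemma}
\proof
The case $r=0$ is trivial. In general $V(b+\ell(u))$ does not depend on $u$, so
after choosing a basis of this space we can assume that $C(b)=K[\Z^r]^p$. Let $a$
be admissible. Multiplying $T$ and $a$ by monomials, we can assume that their
entries are polynomials and that those of $T$ have degree at most $2rH$. Choose
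$\nu\geq0$ so that $\pi^\nu T$ and $\pi^\nu a$ are integral. Then
$(y,y')=(\pi^\nu a,Ta)$ is a solution over $O[z_1,\ldots,z_r]$ of
$$(\pi^\nu T)y-\pi^{2\nu}y'=0.$$
By the quoted theorem it is a sum of solutions $(y_i,y'_i)$, each of which is a
monomial times a solution of bounded degree. Put $a_i=\pi^{-\nu}y_i$. Then
$a=\sum a_i$ and $Ta_i=y'_i$ is integral. \qed

\medskip
The remaining lemmas of this section are consequences of $L(r)$. The first two
concern fields without a valuation.

\begin{lemma}
\label{window}
Assume $L(r)$. Consider a system of rank $r$ over a field $K$, a linear form
$w:\Z^r\to\Z$ and an integer $\gamma$. If $a\in C(b)$ and $Ta$ is supported in
$\{w\geq\gamma\}$, then $a$ is a sum of elements $a_i\in C(b)$ of bounded diameter
with every $Ta_i$ supported in $\{w\geq\gamma\}$. The bound does not depend on $w$
and $\gamma$. In particular, if $Ta=0$ then we can have $Ta_i=0$ for all $i$.
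\end{lemma}
\proof
Extend scalars to $K((\pi))$. Let $\phi$ be the automorphism
$z^u\mapsto\pi^{w(u)}z^u$, which preserves supports and the space
$C(b)\otimes K((\pi))$. Replace $T$ by $\pi^{-\gamma}\phi(T)$. The new system has
the same size, and $\phi(a)$ is admissible for it. By $L(r)$ we can write
$a=\sum a'_i$, where the $a'_i\in C(b)\otimes K((\pi))$ have bounded diameter and
$$(Ta'_i)_u\in\pi^{\gamma-w(u)}K[[\pi]]^q\quad\text{for all}\ u.$$
Let $a_i\in C(b)$ be the coefficient of $\pi^0$ in $a'_i$. Then $a=\sum a_i$ and
$(Ta_i)_u=0$ whenever $w(u)<\gamma$. For the last statement take $w=0$ and
$\gamma=1$. \qed

\medskip
For $G\subset\{1,\ldots,n\}$ let $b^G$ be obtained from $b$ by replacing $b_j$
with $\infty$ for all $j\notin G$. A family $\G$ of such subsets is a
{\it $\theta$-cover} for $b$ if for every $u\in\Z^r$ the set
$$\{j\ |\ -\theta\leq b_j+\ell_j(u)\leq\theta\}$$
is contained in a member of $\G$.

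\begin{lemma}
\label{glue}
Assume $L(r)$. There is a bounded number $\theta$, depending only on $r$ and $H$,
with the following property. Consider a system of rank $r$ and size $H$ over a
field, and a $\theta$-cover $\G$ for $b$ with at most $H$ members. If
$s\in K[\Z^r]^q$ is supported in $P(b)$ and lies in $TC(b^G)$ for every $G\in\G$,
then $s\in TC(b)$.
\end{lemma}
\proof
Let $\rho$ be the bound of Lemma \ref{window} and put $\tau=H+H_1+rH(\rho+H)$.

First we make the infinite entries of $b^G$ finite. Suppose that $s\in TC(b')$
where $b'_j=\infty$ and $b_j<\infty$. Apply Lemma \ref{window} with $w=\ell_j$ and
$\gamma=-b_j-H_1$, and discard the summands killed by $T$. We get $s=\sum Ta_i$
with $a_i\in C(b')$, where each point of $\supp a_i$ is within distance $\rho+H$
of the half-space $\{\ell_j\geq\gamma\}$. Hence $b_j+\tau+\ell_j\geq H$ on
$\supp a_i$, and by $(*)$ we can replace $b'_j$ with $b_j+\tau$. Doing this for
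one index after another, we find for every $G\in\G$ an element
$$a_G\in C(b+\tau\one_{G^c})\quad\text{with}\quad Ta_G=s,$$
where $G^c$ is the complement of $G$.

Next we form a new system with the same $\ell$. Put $V^0(d)=K^q$ if all
$d_j\geq-H_1$ and $V^0(d)=0$ otherwise, and put
$$V'(d)=V^0(d)\oplus\bigoplus_{G\in\G}V(d+\tau\one_{G^c}),\qquad
T'(y,(y_G)_G)=(y-Ty_G)_G.$$
This system has bounded size. The element $(s,(a_G)_G)$ lies in its space $C'(b)$
and is killed by $T'$. By Lemma \ref{window} it is a sum of elements of $C'(b)$
that are killed by $T'$ and have diameter at most some bounded number $\rho'$.
Put $\theta=H_1+rH\rho'$.

It suffices to show that $y\in TC(b)$ for each summand $(y,(y_G)_G)$ with
$y\neq0$. Choose $u\in\supp y$ and let $G$ be a member of the cover corresponding
to $u$. Since $u\in P(b)$, we have $b_j+\ell_j(u)>\theta$ for every $j\notin G$.
For these $j$ it follows that $b_j+\ell_j\geq H$ on $\supp y_G$. By $(*)$ we get
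$y_G\in C(b)$, and $y=Ty_G$. \qed

\medskip
\begin{lemma}
\label{glue2}
Assume $L(r)$. There is a bounded number $\theta$, depending only on $r$ and $H$,
with the following property. Consider a system of rank $r$ and size $H$ over a
discretely valued field, and a $\theta$-cover $\G$ for $b$ with at most $H$
members. If $s$ is supported in $P(b)$ and lies in $TC(b^G)+O[\Z^r]^q$ for every
$G\in\G$, then $s\in TC(b)+O[\Z^r]^q$.
\end{lemma}
\proof
We construct a system over the residue field $\kappa=O/\pi O$. Let $\rho$ be the
bound in $L(r)$ and let $U$ be the space of elements of $\kappa[\Z^r]^q$ supported
in $\{|u|\leq\rho+H\}$. Let $\bar V(d)\subset U$ consist of the reductions of
$Ta$, where $a$ runs over the admissible elements of $C(d)$ supported in
$\{|u|\leq\rho\}$. These subspaces satisfy (b) with $H+rH\rho$ in place of $H$.
Define $\bar T:\kappa[\Z^r]\otimes U\to\kappa[\Z^r]^q$ by
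$\bar T(z^u\otimes g)=z^ug$. Together with $\ell$ this is a system of some bounded
size $\bar H\geq H$. We take for $\theta$ the number that Lemma \ref{glue}
attaches to $\bar H$.

For any $b'$ the space $\bar T\bar C(b')$ is spanned by the reductions of $Ta$,
where $a\in C(b')$ is admissible and supported in a translate of
$\{|u|\leq\rho\}$. By $L(r)$ it therefore consists of the reductions of all
integral elements of $TC(b')$.

Let $\mu\geq0$ be minimal such that $\pi^\mu s$ is integral. We use induction on
$\mu$, the case $\mu=0$ being trivial. If $\mu>0$ then, for every $G\in\G$, the
element $\pi^\mu s$ is congruent modulo $\pi$ to an integral element of $TC(b^G)$.
So its reduction $\bar s$ lies in $\bar T\bar C(b^G)$. Lemma \ref{glue} gives
$\bar s\in\bar T\bar C(b)$. Thus there is $a\in C(b)$ with
$\pi^\mu s-Ta\in\pi O[\Z^r]^q$. The element $s-\pi^{-\mu}Ta$ satisfies the same
hypotheses as $s$ and has a smaller $\mu$. \qed

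\bigskip
\section{Locality}

In this section we prove $L(r)$. The idea is to cut a long admissible element
along a hyperplane that is far from the vertices of the polyhedron. Near such a
hyperplane only sets of inequalities of smaller rank are visible, and Lemma
\ref{glue2} on the hyperplane repairs the cut.

We first explain how a slab gives a system of rank $r-1$. Let $w$ be the last
coordinate on $\Z^r$ and $e$ the last basis vector. Fix integers $c$ and
$\sigma\geq0$, and consider the elements of $C(b)$ supported in the slab
$c\leq w\leq c+\sigma$. Their images under $T$ are supported in
$c-H\leq w\leq c+\sigma+H$. Write each of these vectors as the list of its layers
$w={\rm const}$. Then $T$ becomes a matrix $T'$ over $K[\Z^{r-1}]$, and the
elements under consideration form the space $C'(b+c\ell(e))$ for the data
\begin{equation}
\label{slab}
\ell'=\ell|_{\Z^{r-1}},\qquad V'(d)=\bigoplus_{i=0}^{\sigma}V(d+i\ell(e)).
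\end{equation}
We call this the {\it slab system} of thickness $\sigma$. It does not depend on
$c$, and it has bounded size if $\sigma$ is bounded.

\begin{theorem}
\label{local}
The statement $L(r)$ holds for every $r\geq0$.
\end{theorem}
\proof
We use induction on $r$ and, for fixed $r$, on $\rk b$. The number of steps
depends only on $r$. By Lemma \ref{base} we can assume that $h=\rk b>0$, that
$L(r-1)$ holds, and that in rank $r$ the assertion holds for all $b'$ with
$\rk b'<h$.

Choose $j$ with $b_j<\infty$ and $\ell_j\neq0$. There is a unimodular change of
coordinates, with bounded entries together with its inverse, that makes $\ell_j$
a multiple of the last coordinate $w$. It distorts sizes and diameters by bounded
factors. So we can assume that
\begin{equation}
\label{span}
w\in\operatorname{span}\{\ell_j\ |\ b_j<\infty\}.
\end{equation}

For every subspace $Y$ spanned by fewer than $h$ of the forms in \eqref{span},
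take the set of all $j$ with $b_j<\infty$ and $\ell_j\in Y$. These sets form a
family $\G$ with at most $(n+1)^r$ members, and $\rk b^G<h$ for $G\in\G$. Let
$\rho$ be the bound on diameters that the induction hypothesis gives for the
spaces $C(b^G)$. Consider the slab system of thickness $\rho$, and assign to it a
bounded size that is at least $|\G|$ and at least $H_1+H^2$. Let $\theta$ be the
number given for this system by Lemma \ref{glue2}, which is available in rank
$r-1$.

Call an integer $c$ {\it good} if $\G$ is a $\theta$-cover for $b+c\ell(e)$ in the
slab system.

\medskip
{\bf Claim 1.} The number of integers that are not good is bounded.

\medskip
{\bf Proof of Claim 1.} If $c$ is not good, there are a point $u\in\Z^r$ with
$w(u)=c$ and a set $J$ of $h$ indices such that the forms $\ell_j$, $j\in J$, are
independent and $|b_j+\ell_j(u)|\leq\theta$ for $j\in J$. By \eqref{span} we have
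$w=\sum_{j\in J}\gamma_j\ell_j$, and the $|\gamma_j|$ are bounded by Cramer's
rule. Therefore
$$\Big|c+\sum_{j\in J}\gamma_jb_j\Big|\leq\theta\sum_{j\in J}|\gamma_j|.$$
Thus $c$ lies in one of at most $n^r$ intervals of bounded length.

\medskip
{\bf Claim 2.} Let $a\in C(b)$ be admissible, let $c$ be good, and let $a_{<c}$
be the part of $a$ supported in $\{w<c\}$. Then there is $y\in C(b)$, supported in
$c\leq w\leq c+\rho$, such that $a_{<c}+y$ is admissible.

\medskip
{\bf Proof of Claim 2.} The vector $Ta_{<c}$ agrees with $Ta$ on $\{w<c-H\}$ and
vanishes on $\{w\geq c+H\}$. So it differs by an integral vector from its part $s$
supported in $c-H\leq w<c+H$. The support of $s$ lies in $P(b)$, and moving a
point of it to the layer $w=c$ changes each $\ell_j$ by at most $H^2$. By the
choice of the size, $s$ satisfies the support condition of Lemma \ref{glue2} for
the slab system and the vector $b+c\ell(e)$.

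Let $G\in\G$. Since $a\in C(b^G)$, it is a sum of admissible elements of $C(b^G)$
of diameter at most $\rho$. Add up those summands whose support meets $\{w<c\}$.
The result is admissible, agrees with $a$ on $\{w<c\}$, and vanishes on
$\{w>c+\rho\}$. So it equals $a_{<c}+y_G$, where $y_G\in C(b^G)$ is supported in
the slab. Hence $s+Ty_G$ is integral. Now Lemma \ref{glue2} gives $y\in C(b)$
supported in the slab with $s+Ty$ integral. This proves the claim.

\medskip
Suppose that an admissible $a\in C(b)$ is supported in $\alpha\leq w\leq\beta$.
By Claim 1, if $\beta-\alpha$ exceeds a certain bounded number $\sigma$, then there
is a good $c$ with $\alpha<c<\beta-\rho$. By Claim 2, $a$ is then the sum of two
admissible elements $a_{<c}+y$ and $a-a_{<c}-y$ of $C(b)$. They are supported in
the strictly thinner slabs $\alpha\leq w\leq c+\rho$ and $c\leq w\leq\beta$.
Repeating this, we write $a$ as a sum of admissible elements of $C(b)$, each
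supported in a slab of thickness $\sigma$. It remains to apply $L(r-1)$ to the
slab system of thickness $\sigma$. \qed

\bigskip
\section{Degrees of syzygies}

We return to the polynomial ring $S$ over an arbitrary field $k$.

\begin{theorem}
\label{degrees}
For every $r\geq0$ there is a number $c(r)$ with the following property. Let
$\A\subset S$ be a set of polynomials of degree at most $D$, where $D\geq2$, and
of corank at most $r$. Let $I$ be the ideal generated by $\A$ and put
$M=(nD)^{c(r)}$.

(i) For every monomial order, $I$ has a Gr\"obner basis whose elements have degree
at most $M$.

(ii) Every $f\in I$ can be written as $\sum g_if_i$ with $f_i\in\A$ and
$\deg g_if_i\leq\deg f+M$.

(iii) If $I$ is homogeneous, then $\Tor_i^S(S/I,k)_j=0$ for all $i$ and all $j>M$.
In particular the regularity of $S/I$ is at most $M$.
\end{theorem}
\proof
We can assume that the corank equals $r$. Let $\Lambda\subset\Z^n$ be the lattice
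in the definition of the corank. The ring $S$ and the ideal $I$ are graded by
$\Z^n/\Lambda$. Choose $r$ independent vectors among the given generators of
$\Lambda$. Then $\Lambda$ has a basis consisting of combinations of these vectors
with coefficients in $[0,1]$, namely a triangular one. This gives an isomorphism
$\ell:\Z^r\to\Lambda$ whose matrix entries are at most $rD$ in absolute value. By
Cramer's rule $|\ell(u)|\leq D$ implies $|u|\leq R$, where $R=r!(rD)^r$.

For $b\in\Z^n$ let $\epsilon_b$ be the injective linear map
$z^u\mapsto x^{b+\ell(u)}$. If $x^\alpha$ occurs in $f\in\A$, then
$f=\epsilon_\alpha(g_{f,\alpha})$ for a unique $g_{f,\alpha}$ in the space $U$ of
Laurent polynomials supported in $\{|u|\leq R\}$. Put
$$V(d)=\operatorname{span}\{g_{f,\alpha}\ |\ \alpha\leq d\}\subset U,\qquad
T(z^u\otimes g)=z^ug.$$
Since $0\leq\alpha\leq D$, this is a system of rank $r$ over $k$. Its size $H$ is
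at most a power of $nD$ whose exponent depends only on $r$. We have
\begin{equation}
\label{multiple}
\epsilon_b(z^ug_{f,\alpha})=x^{b+\ell(u)-\alpha}f,
\end{equation}
whence $\epsilon_b(TC(b))$ is the component of $I$ of degree $b+\Lambda$. Let
$\rho$ be the bound of Lemma \ref{window}, which applies by Theorem \ref{local}.

Fix a monomial order and let $x^b$ be the leading monomial of an element of $I$.
Passing to a graded component, we can take this element in the form
$\epsilon_b(Ta)$ with $a\in C(b)$. Through $\ell$ the monomial order induces a
translation invariant total order on $\Z^r$, and $0$ is the largest point of
$\supp Ta$. On any finite set a monomial order is given by an integer weight
(see \cite{Es}, Chapter 15). So there is a linear form $w:\Z^r\to\Z$ that reverses
the order strictly on the union of $\supp Ta$ and $\{|u|\leq\rho+2H\}$.

Now $Ta$ is supported in $\{w\geq0\}$. By Lemma \ref{window}, $a$ is a sum of
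elements of $C(b)$ of diameter at most $\rho$ with the same property. For one of
them, say $a'$, we have $0\in\supp Ta'$. Then $a'$ is supported in
$\{|u|\leq\rho+H\}$ and $Ta'$ in $\{|u|\leq\rho+2H\}$. By the choice of $w$, the
largest point of $\supp Ta'$ is $0$. Put
$$B=H+rH(\rho+H),\qquad b'=\min(b,B).$$
By $(*)$ we have $a'\in C(b')$. Thus $f'=\epsilon_{b'}(Ta')$ lies in $I$, and its
leading monomial $x^{b'}$ divides $x^b$. By \eqref{multiple}, $f'$ is a linear
combination of monomial multiples of elements of $\A$, and these multiples have
degree at most $n(B+rH(\rho+2H))$. Choose $c(r)$ so that this number is at most
$M$. The polynomials $f'$ obtained in this way contain a Gr\"obner basis, which
proves (i).

For (ii) divide $f$ by this Gr\"obner basis, taken for an order that refines the
degree, and substitute the expressions just found for its elements.

Finally, no exponent in a minimal generator of the initial ideal exceeds $B$.
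Hence all generators of its Taylor resolution have degree at most $nB\leq M$. The
graded Betti numbers of a homogeneous ideal are at most those of its initial ideal
(\cite{MS}, Theorem 8.29). This proves (iii). \qed

\medskip
The theorem applies, for instance, to an arbitrary monomial ideal enlarged by $g$
polynomials with at most $s$ terms each, since then $r\leq g(s-1)$. If the total
number of monomials is fixed, the number of variables disappears from the bound.

\begin{corollary}
\label{sparse}
For every $N$ there is a number $c'(N)$ with the following property. If the
generators of $I$ involve at most $N$ monomials, all of degree at most $D$ where
$D\geq2$, then the conclusions of Theorem \ref{degrees} hold with $M=D^{c'(N)}$.
\end{corollary}
\proof
The corank is less than $N$, and at most $ND$ variables occur in the generators.
Apply the theorem to the ring in these variables. Its conclusions are preserved
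when variables are adjoined. \qed

\medskip
\begin{remark}
\rm The ideals of Mayr and Meyer, in the form given in \cite{BS}, are generated by
$O(m)$ binomials of degree $D+O(1)$ in $O(m)$ variables and have syzygies of degree
at least $D^{2^{m-1}}$. So $c(r)$ and $c'(N)$ must grow at least exponentially.
The exponents produced by our double induction are computable but much larger, and
we do not know the optimal ones.
\end{remark}

\bigskip
\section{Examples of sparse ideals with long resolutions}

In this section we show that the length of the resolution obeys no bound in terms
of the number of monomials. As usual for binomial ideals, membership is a question
of connectivity in a graph (cf.\ \cite{MM,St}). The following lemma converts
connectivity into Betti numbers.

Let $\varphi_1,\ldots,\varphi_n:\Z^r\to\Z$ be affine functions such that the set
$Q$ where all of them are nonnegative is finite. Fix $W\subset\{1,\ldots,n\}$ and
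call the functions with indices in $W$ {\it switches}. For $F\subset W$ let $Q_F$
be obtained from $Q$ by deleting the zeros of all $\varphi_j$ with $j\in F$. Fix
also a set $E=\{e_0=0,e_1,\ldots,e_g\}\subset\Z^r$ and points $v,v'\in\Z^r$ such
that $v'-v$ is primitive. Let $\Delta$ be the simplicial complex of those
$F\subset W$ for which $v$ and $v'$ are connected in the graph with edges
$\{u,u+e_i\}$, where $u\in Q_F$ and $1\leq i\leq g$.

\begin{lemma}
\label{connect}
There is a homogeneous ideal
$$I=(m_1-m_0,\ldots,m_g-m_0,\ m)$$
in a polynomial ring $S$, where $m_0,\ldots,m_g,m$ are monomials not depending on
$k$, and there is a multidegree $\beta$ such that
$$\Tor^S_{i+3}(S/I,k)_\beta\cong\tilde H_i(\Delta;k)\quad\text{for all}\ i\geq0.$$
\end{lemma}
\proof
Choose a basis $\lambda_1,\ldots,\lambda_r$ of the linear forms on $\Z^r$ taking
the values $1,0,\ldots,0$ on $v'-v$. Add to the list of the $\varphi_j$ the
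functions $C\pm\lambda_i$ and one more function that makes the sum of the whole
list constant. These are not switches, and if the constants are large they do not
change $Q$. Write $\varphi(u)=\varphi(0)+\ell(u)\in\Z^n$ for the enlarged list.
Then $\ell$ is injective. Moreover, the inequalities
$\varphi_j(u)\geq\min(\varphi_j(v),\varphi_j(v'))$ for all $j\notin W$ force
$u\in\{v,v'\}$.

Grade $S'=k[x_1,\ldots,x_n]$ by $\Z^n/\ell(\Z^r)$. This refines the standard
grading. Take $\alpha\in\N^n$ with large entries and put
$$m_i=x^{\alpha+\ell(e_i)},\qquad
m'=x^{\alpha+\min(\varphi(v),\varphi(v'))-\one_W},\qquad
J=(m_1-m_0,\ldots,m_g-m_0).$$
Let $\beta'$ be the class of $\alpha+\varphi(0)$. For $F\subset\{1,\ldots,n\}$ the
Laurent monomials of degree $\beta'-\one_F$ are
$X_F(u)=x^{\alpha+\varphi(u)-\one_F}$, $u\in\Z^r$. In this degree $J$ is spanned by
the differences $X_F(u+e_i)-X_F(u)$ with $\varphi(u)\geq\one_F$. The only monomials
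of this degree that can be divisible by $m'$ are $X_F(v)$ and $X_F(v')$, and both
are divisible exactly when $F\subset W$.

A polynomial of this degree lies in $J$ if and only if its coefficients add up to
zero on every component of the graph defined by the spanning differences. So the
component of $J\cap(m')$ of degree $\beta'-\one_F$ is spanned by $X_F(v)-X_F(v')$
if $F\in\Delta$, and it is zero otherwise. Exactly as for monomial ideals
(cf.\ \cite{MS}, Theorem 1.34), the Koszul complex of $J\cap(m')$ in degree
$\beta'$ is therefore the augmented chain complex of $\Delta$, with $F$ in
homological degree $|F|$. For $i\geq0$ we obtain
\begin{equation}
\label{koszul}
\tilde H_i(\Delta;k)\cong\Tor^{S'}_{i+1}(J\cap(m'),k)_{\beta'}
\cong\Tor^{S'}_{i+2}\big((m')/(J\cap(m')),k\big)_{\beta'}.
\end{equation}

Now put $S=S'[y]$, $m=ym'$ and $I=JS+(m)$, and grade $S$ also by the degree in
$y$. The module $I/JS$ is the extension to $S$ of $(m')/(J\cap(m'))$, shifted by
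$\deg y$. The spaces $\Tor^S_*(S/JS,k)$ lie in $y$-degree 0. So in $y$-degree 1 the
connecting maps of the sequence $0\to I/JS\to S/JS\to S/I\to0$ are isomorphisms.
The lemma follows from \eqref{koszul} with $\beta=(\beta',1)$. \qed

\medskip
To apply the lemma we need a lattice path that is defined by linear inequalities
and has many points that can be cut off one at a time. Convergents of a continued
fraction provide such points. Their convex position was used in a similar way by
Nguyen and Pak \cite{NP} in integer programming.

Define integers $s_i,t_i$ by $t_i+s_i\sqrt2=(1+\sqrt2)^{2i+1}$. Then
$2s_i^2-t_i^2=1$, the numbers $s_1,s_2,\ldots$ are $5,29,169,\ldots$, and the ratios
$t_i/s_i$ increase to $\sqrt2$. Fix $d\geq1$, put $(B,A)=(s_{d+1},t_{d+1})$, and let
$$\Pi=\{(s,t)\in\Z^2\ |\ 1\leq s\leq B,\ \ 0\leq As-Bt\leq B-1\}.$$
The set $\Pi$ has exactly one point $(s,\lfloor As/B\rfloor)$ for each $s$ from 1
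to $B$. It runs from $(1,1)$ to $(B,A)$ by steps $(1,1)$ and $(1,2)$. For
$1\leq i\leq d$ it contains $(s_i,t_i)$, because
$t_i\leq As_i/B<s_i\sqrt2<t_i+1$. Put
$$\psi_i(s,t)=2s_is-t_it-1.$$

\begin{lemma}
\label{pell}
For $1\leq i\leq d$ the function $\psi_i$ is nonnegative on $\Pi$ and vanishes
there only at $(s_i,t_i)$.
\end{lemma}
\proof
On $\Pi$ we have $0<t<s\sqrt2$. Hence $2s^2-t^2\geq1$ and $2s_is-t_it>0$. The
identity
$$(2s_is-t_it)^2=(2s^2-t^2)+2(s_it-t_is)^2$$
shows that $2s_is-t_it=1$ exactly when $2s^2-t^2=1$ and $(s,t)$ is proportional to
$(s_i,t_i)$. This means that $(s,t)=(s_i,t_i)$. \qed

\medskip
\begin{theorem}
\label{five}
For every field $k$ and every $d\geq1$ there are five monomials
$m_0,m_1,m_2,m_3,m$ in a polynomial ring $S$ over $k$ such that the ideal
$$I=(m_1-m_0,\ m_2-m_0,\ m_3-m_0,\ m)$$
is homogeneous and $\pd S/I\geq d+2$.
\end{theorem}
\proof
We use Lemma \ref{connect} in $\Z^3$ with coordinates $(s,t,\omega)$. Let $Q$ be
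the ladder $\Pi\times\{0,1\}$, given by its six obvious inequalities together with
the $2d$ switches
$$\psi_i(s,t)+\omega,\qquad\psi_i(s,t)+1-\omega\qquad(1\leq i\leq d).$$
By Lemma \ref{pell} the switches are nonnegative on the ladder, and each deletes
one of the two points with $s=s_i$. Take
$$E=\{0,(1,1,0),(1,2,0),(0,0,1)\},\qquad v=(1,1,0),\qquad v'=(B,A,1).$$

An edge changes $s$ by at most 1, and an edge joining the levels $s$ and $s+1$
starts at a point of $Q_F$ on level $s$. So if $F$ contains both switches for some
$i$, then $v$ and $v'$ are not connected. Otherwise every level of $Q_F$ is
nonempty and connected, and out of any two consecutive levels one has both of its
points. Then $v$ and $v'$ are connected.

Thus $\Delta$ is the join of $d$ pairs of points, which is a sphere of dimension
$d-1$. Lemma \ref{connect} gives $\Tor^S_{d+2}(S/I,k)\neq0$. \qed

\medskip
With three more monomials the sphere can be replaced by an arbitrary complex.

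\begin{theorem}
\label{eight}
For every nonempty finite simplicial complex $\Gamma$ there is a homogeneous ideal
$I=(m_1-m_0,\ldots,m_6-m_0,\ m)$, whose eight monomials do not depend on $k$, and
there is a multidegree $\beta$ such that
$$\Tor^S_{i+4}(S/I,k)_\beta\cong\tilde H_i(\Gamma;k)\quad\text{for all}\ i\geq0.$$
\end{theorem}
\proof
The suspension of $\Gamma$ is homotopy equivalent to the complex of independent
sets of some bipartite graph (\cite{NR}, section 6). Number each of the two sides
$X$ and $Y$ of this graph by a subset of $\{1,\ldots,d\}$. It suffices to realize
its complex of independent sets as $\Delta$ in Lemma \ref{connect} with $g=6$.

Let $\Theta=\{(0,0),(1,0),(0,1)\}$, with barycentric coordinates
$\omega_0,\omega_1,\omega_2$. Write a point of $\Pi\times\Pi\times\Theta\subset\Z^6$
as $(s,t;s',t';\omega)$ and say that it lies on rail $a$ if $\omega_a=1$. Let $Q$ be
the subset defined by
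$$\psi_i(s,t)+\psi_j(s',t')-\omega_2\geq0\quad\text{for all edges}\ ij,\
i\in X,\ j\in Y.$$
The switches are $\psi_i(s,t)+1-\omega_0$ for $i\in X$ and
$\psi_j(s',t')+1-\omega_1$ for $j\in Y$. By Lemma \ref{pell}, rail 2 is missing
from $Q$ exactly where $(s,s')=(s_i,s_j)$ for an edge $ij$. The switch $i\in X$
deletes rail 0 where $s=s_i$, and the switch $j\in Y$ deletes rail 1 where $s'=s_j$.

The level $Bs+s'$ numbers the points of $\Pi\times\Pi$ by consecutive integers.
Let $E$ consist of $0$, the two nonzero vectors of $0\times0\times\Theta$, and the
four vectors
$$(0,0;1,\delta;0),\qquad(1,\delta;1-B,1-A;0)\qquad(\delta=1,2).$$
The last four raise the level by 1, and the difference of two points on the same
rail and on consecutive levels is one of them. Points of $Q_F$ on the same level
are connected to each other: the edges starting at them have common endpoints,
because the translates of $\Theta$ by its own points intersect pairwise. Let $v$
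lie on the lowest level and $v'$ on the highest, on different rails. Then $v'-v$ is
primitive.

If $F$ contains an edge $ij$, then the level with $(s,s')=(s_i,s_j)$ has no point
of $Q_F$, so $v$ and $v'$ are not connected. If $F$ is independent, we travel along
rail 2. At a level where it is missing, rail 0 or rail 1 is present. That rail is
present on the two adjacent levels $(s_i,s_j\pm1)$ as well, and so is rail 2. Hence
we can pass, and $v$ and $v'$ are connected. \qed

\medskip
In particular, for every prime $p$ there is an ideal involving eight monomials
whose multigraded Betti numbers in characteristic $p$ differ from those in
characteristic 0.

\begin{remark}
\rm If the generators of a homogeneous ideal involve at most three monomials, then
the ideal is monomial or has at most two generators, so $\pd S/I\leq3$. Thus four
is the only number of monomials for which the existence of a bound on the
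projective dimension is left undecided here.
\end{remark}

\end{document}
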